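\documentclass[reqno]{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\per}{{\mathrm{per}}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\cc}{{\mathrm{c}}}
\newcommand{\ledot}{\,\cdot\,}
\newcommand{\redot}{\cdot\,}
\newcommand{\qd}{{[1]}}
\newcommand{\dip}{\upsilon}
\newcommand{\period}{\ell}
\newcommand{\Dper}{\mathcal{D}_{\per}}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of continuous dependence]{An elementary proof of continuous dependence of spectra for the periodic conservative Camassa--Holm flow}
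\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eckhardt, Kostenko and Nicolussi showed that the Floquet discriminant and the Dirichlet characteristic function of
\[
-f'' + \frac{1}{4} f = z\, \omega f + z^2 \dip f
\]
depend continuously, in a weak$^\ast$ topology, on the periodic distribution $\omega=u-u''$ and the periodic measure $\dip$.
We give a short and self-contained proof.
The substitution $f=\E^{zu}g$ leads to an ordinary linear system whose coefficients converge boundedly almost everywhere, so that the result follows from Gronwall's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the Camassa--Holm equation \cite{caho93}
\begin{equation}\label{eqnCH}
   u_{t} -u_{xxt}  = 2u_x u_{xx} - 3uu_x + u u_{xxx}
\end{equation}
can concentrate energy on sets of measure zero.
For this reason, a state of the conservative flow records an energy measure along with the function $u$; see \cite{grhora13}.
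We fix a period $\period>0$ and use the phase space of \cite{ekn}.

\begin{definition}
A pair $(u,\mu)$ belongs to $\Dper$ if $u\in H^1_\loc(\R)$ is real-valued, $\mu$ is a locally finite Borel measure on $\R$, both are $\period$-periodic, and the measure $\dip$ given by
\begin{align}\label{eqnDefdip}
  d\dip = d\mu - (u^2+u'^2)\,dx
\end{align}
is non-negative.
\end{definition}

With $\omega=u-u''$, the isospectral problem of the flow reads
\begin{align}\label{eqnISP}
 -f'' + \frac{1}{4} f = z\, \omega f + z^2 \dip f,
\end{align}
where $z$ is a complex parameter; see \cite{ConservCH, LagrangeCH, ConservMP}.
Its periodic and antiperiodic spectra are encoded in the Floquet discriminant $\Delta$, and its Dirichlet spectrum on $[a,a+\period]$ in an entire function $s(\ledot,a+\period)$.
Eckhardt, Kostenko and Nicolussi proved in \cite[Theorems~5.1 and~5.2]{ekn} that weak$^\ast$ convergence in $\Dper$ implies locally uniform convergence of both functions.
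Continuity of the periodic eigenvalues had been obtained before by Chu, Meng and Zhang \cite{chmezh18} for positive $\omega$ and $\dip=0$.
Related results for second order equations with a measure as potential are due to Meng and Zhang \cite{mezh13}.

The proof in \cite{ekn} has two stages.
Pointwise convergence is deduced from a weak continuity result for initial value problems \cite[Lemma~2.5]{ekn}, which is quoted from earlier work.
It is then improved to locally uniform convergence by compactness in the P\'olya class.
For this, one has to know that the functions are of Cartwright class, that their zeros are real, and what their first two derivatives at zero are \cite[Proposition~2.6 and Lemma~3.1]{ekn}.

The purpose of this article is to prove both theorems in full generality without any of these ingredients.
The difficulty with~\eqref{eqnISP} is that $u'$ converges only weakly, while $u'^2$ and $\dip$ need not converge separately to the corresponding quantities of the limit.
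Our observation is that the substitution $f=\E^{zu}g$ removes $u'$ altogether and turns~\eqref{eqnISP} into
\begin{align}\label{eqnSL}
  \bigl(\E^{2zu}g'\bigr)' = \E^{2zu}\Bigl(\bigl(\tfrac{1}{2}-zu\bigr)^2 - z^2\mu\Bigr) g.
\end{align}
After passing to a primitive of the measure on the right-hand side, we are left with an ordinary linear system whose coefficients converge in $L^1_\loc$.

Both steps are of a known kind.
Exponential substitutions are a classical way to absorb rough coefficients; see \cite{hala15} for one instance.
The use of a primitive of the potential is the regularization of Atkinson, Everitt and Zettl \cite{atevze88} and of Savchuk and Shkalikov \cite{sash03}.
Convergence results are derived from it in \cite{sash03} and, with a variable leading coefficient, in \cite{gomi10}.
For~\eqref{eqnISP} itself, the closest reduction known to us is that of Eckhardt and Grunert \cite{LagrangeCH}, who reach an ordinary system by passing to Lagrangian coordinates.
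Their system still contains the derivative of the velocity, and its independent variable depends on $\mu$.

Section~\ref{secDE} contains the transformation, Section~\ref{secSP} expresses the two entire functions through the new system, and Section~\ref{secCD} proves the theorem.
The trace formulas and the other results of \cite{ekn} are neither used nor reproved.

\subsection*{Notation}
A subscript $\cc$, as in $H^1_\cc(\R)$ and $C_\cc(\R)$, indicates compact support, and $\|\cdot\|$ is the operator norm for matrices.
For a locally finite, possibly complex measure $\nu$, the symbol $\int_x^y$ stands for $\int_{[x,y)}$ if $x\leq y$ and for $-\int_{[y,x)}$ otherwise.
Thus $m(x)=\int_b^x d\nu$ is left-continuous and locally bounded, and Fubini's theorem gives
\begin{align}\label{eqnPI}
  \int_\R \psi\, d\nu = -\int_\R m\psi'\, dx, \quad \psi\in H^1_\cc(\R).
\end{align}
Solutions of linear systems with locally bounded measurable coefficients are understood to be locally absolutely continuous and to satisfy the system almost everywhere.
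Initial value problems for such systems have a unique solution, which is given by Picard iteration.

\section{The transformed differential equation}\label{secDE}

Let $(u,\mu)\in\Dper$ and $z\in\C$.
We interpret~\eqref{eqnISP} as in \cite[Definition~2.1]{ekn}.

\begin{definition}
We say that $f\in H^1_\loc(\R)$ solves~\eqref{eqnISP} if
\begin{align}\label{eqnWeak}
   \int_{\R} f'h' + \frac{1}{4} fh\, dx = z \int_\R ufh + u'(fh)'\,dx + z^2 \int_\R f h \,d\dip
\end{align}
holds for all $h\in H^1_\cc(\R)$.
\end{definition}

Choose any point $b\in\R$.
We define an $\period$-periodic measure and its primitive by
\begin{align}\label{eqnDefm}
  d\nu_z & = \E^{2zu}\Bigl(\bigl(\tfrac{1}{2}-zu\bigr)^2 dx - z^2 d\mu\Bigr), & m(z,x) & = \int_b^x d\nu_z,
\end{align}
and consider the system
\begin{align}\label{eqnSys}
  \begin{pmatrix} g \\ r \end{pmatrix}' & = A(z,\redot) \begin{pmatrix} g \\ r \end{pmatrix}, &
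  A(z,x) & = \E^{-2zu(x)} \begin{pmatrix} m(z,x) & 1 \\ -m(z,x)^2 & -m(z,x) \end{pmatrix}.
\end{align}
In the rest of this section, we write $m$ for $m(z,\redot)$.

\begin{lemma}\label{lemTrans}
The solutions of~\eqref{eqnISP} are exactly the functions $f=\E^{zu}g$, where $(g,r)$ solves~\eqref{eqnSys}.
Moreover, $f'-zu'f=\E^{-zu}(mg+r)$ almost everywhere.
\end{lemma}

\begin{proof}
Multiplication by $\E^{zu}$ is a bijection of $H^1_\loc(\R)$ and of $H^1_\cc(\R)$, so we may write $f=\E^{zu}g$ and $h=\E^{zu}\varphi$.
Completing the square gives
\begin{align*}
  f'h' - zu'(fh)' & = (f'-zu'f)(h'-zu'h) - z^2u'^2fh \\
  & = \E^{2zu}g'\varphi' - z^2 u'^2 fh.
\end{align*}
Since $u'^2dx+d\dip=d\mu-u^2dx$ and $\frac14-zu+z^2u^2=(\frac12-zu)^2$, equation~\eqref{eqnWeak} becomes
\begin{align*}
  \int_\R \E^{2zu}g'\varphi'\,dx + \int_\R g\varphi\, d\nu_z = 0,
\end{align*}
which is the weak form of~\eqref{eqnSL}.
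By~\eqref{eqnPI} with $\psi=g\varphi$, this is the same as
\begin{align*}
  \int_\R \bigl(\E^{2zu}g'-mg\bigr)\varphi'\,dx = \int_\R mg'\varphi\,dx.
\end{align*}
The last identity holds for all $\varphi\in H^1_\cc(\R)$ if and only if there is a locally absolutely continuous function $r$ such that
\begin{align*}
  r & = \E^{2zu}g'-mg, & r' & = -mg',
\end{align*}
almost everywhere.
These two equations are equivalent to~\eqref{eqnSys}.
As $A(z,\redot)$ is locally bounded, the first component of any solution of~\eqref{eqnSys} does belong to $H^1_\loc(\R)$.
Finally, $f'-zu'f=\E^{zu}g'=\E^{-zu}(mg+r)$.
\end{proof}

In particular, $f'-zu'f$ has a left-continuous representative, which is necessarily unique.
This is the {\em quasi-derivative} $f^\qd$ of \cite{ConservCH, ekn}, and
\begin{align}\label{eqnT}
  \begin{pmatrix} f \\ f^\qd \end{pmatrix} = \begin{pmatrix} \E^{zu} & 0 \\ 0 & \E^{-zu} \end{pmatrix} \begin{pmatrix} 1 & 0 \\ m & 1 \end{pmatrix} \begin{pmatrix} g \\ r \end{pmatrix}
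\end{align}
holds at every point.
Because both matrices are invertible, there is exactly one solution $f$ with prescribed values of $f$ and $f^\qd$ at a given point.

\section{Spectra}\label{secSP}

Let $a\in\R$ be any base point.
We write $c(z,\redot)$ and $s(z,\redot)$ for the solutions of~\eqref{eqnISP} for which $(f(a),f^\qd(a))$ equals $(1,0)$ and $(0,1)$, respectively.
The {\em monodromy matrix} and the {\em Floquet discriminant} are
\begin{align}
 M(z) & =\begin{pmatrix} c(z,a+\period) & s(z,a+\period)\\ c^\qd(z,a+\period) & s^\qd(z,a+\period) \end{pmatrix}, & \Delta(z) & = \frac{1}{2}\,\tr\,M(z).
\end{align}
Note that they do not involve the auxiliary point $b$.
Furthermore, let $Y(z,\redot)$ be the matrix solution of~\eqref{eqnSys} which equals the identity at $a$.

\begin{proposition}\label{propRep}
The functions $\Delta$ and $s(\ledot,a+\period)$ are entire and given by
\begin{align}
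  \label{eqnRepD} 2\Delta(z) & = \tr\, Y(z,a+\period) + m(z,b+\period)\, Y_{12}(z,a+\period), \\
  \label{eqnReps} s(z,a+\period) & = \E^{2zu(a)}\, Y_{12}(z,a+\period).
\end{align}
\end{proposition}

\begin{proof}
Let $D$ be the diagonal matrix in~\eqref{eqnT} at the point $a$.
It takes the same value at $a+\period$, and therefore
\begin{align}\label{eqnM}
  M(z) = D \begin{pmatrix} 1 & 0 \\ m(z,a+\period) & 1 \end{pmatrix} Y(z,a+\period) \begin{pmatrix} 1 & 0 \\ -m(z,a) & 1 \end{pmatrix} D^{-1}.
\end{align}
The top-right entry of this identity is~\eqref{eqnReps}.
Its trace is~\eqref{eqnRepD}, because periodicity of $\nu_z$ implies
\begin{align*}
  m(z,a+\period)-m(z,a) = \nu_z([a,a+\period)) = \nu_z([b,b+\period)) = m(z,b+\period).
\end{align*}
The functions $m$ and $A$ are entire in $z$ and bounded on bounded subsets of $\C\times\R$.
Hence the Picard iterates for $Y$ are entire in $z$ and converge locally uniformly, so that both right-hand sides are entire.
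\end{proof}

The {\em periodic/antiperiodic spectrum} $\sigma_\pm$ is the set of all $z$ for which a nontrivial solution satisfies $f(a+\period)=\pm f(a)$ and $f^\qd(a+\period)=\pm f^\qd(a)$, that is, for which $\pm1$ is an eigenvalue of $M(z)$.
Since $A$ has trace zero, Liouville's formula and~\eqref{eqnM} give $\det M(z)=1$.
Thus $\sigma_\pm$ is the zero set of $\Delta\mp1$.
The {\em Dirichlet spectrum} $\sigma$, defined by the conditions $f(a)=f(a+\period)=0$, is the zero set of $s(\ledot,a+\period)$.
None of these functions vanishes identically, as $\Delta(0)=\cosh(\period/2)$ and $s(0,a+\period)=2\sinh(\period/2)$.
We count each eigenvalue according to its order as a zero.

\section{Continuous dependence}\label{secCD}

In the weak$^\ast$ topology of \cite[Section~5]{ekn}, a sequence $(u_k,\mu_k)$ converges to $(u,\mu)$ in $\Dper$ if and only if
\begin{align}\label{eqnConv}
  \int_\R u_kh+u_k'h'\,dx & \rightarrow \int_\R uh+u'h'\,dx, & \int_\R \chi\,d\mu_k & \rightarrow \int_\R \chi\,d\mu,
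\end{align}
for all $h\in H^1_\cc(\R)$ and $\chi\in C_\cc(\R)$.
Objects belonging to $(u_k,\mu_k)$ will carry the index $k$.
We first record three standard consequences of~\eqref{eqnConv}.

\begin{lemma}\label{lemConv}
Let $(u_k,\mu_k)$ converge to $(u,\mu)$ in $\Dper$.
\begin{enumerate}
\item[(i)] The sequence $\mu_k(I)$ is bounded for every compact interval $I$.
\item[(ii)] If $\mu(\{x\})=\mu(\{y\})=0$ and $\psi$ is continuous, then $\int_x^y \psi\,d\mu_k\rightarrow\int_x^y\psi\,d\mu$.
\item[(iii)] The functions $u_k$ converge to $u$ uniformly on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a function $\chi\geq0$ in~\eqref{eqnConv} that equals one on $I$.
For (ii), we may assume that $x<y$ and $\psi\geq0$.
Then $\psi\mathbf{1}_{[x,y)}$ lies between two functions in $C_\cc(\R)$ whose integrals with respect to $\mu$ are arbitrarily close, and~\eqref{eqnConv} applies to both.

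By (i) and $\dip_k\geq0$, the periodic functions $u_k$ are bounded in $H^1([0,\period])$, hence uniformly bounded and equicontinuous.
In view of the Arzel\`a--Ascoli theorem, (iii) follows if every uniform limit $v$ of a subsequence equals $u$.
For smooth $h$, the first limit in~\eqref{eqnConv} yields $\int_\R (v-u)(h-h'')\,dx=0$.
So $v-u$ is a linear combination of $\E^{x}$ and $\E^{-x}$ and, being periodic, it vanishes.
\end{proof}

The following statement comprises \cite[Theorems~5.1 and~5.2]{ekn}.
The measures are allowed to have mass at the base point $a$.

\begin{theorem}\label{thmMain}
Let $(u_k,\mu_k)$ converge to $(u,\mu)$ in $\Dper$.
Then $\Delta_k\rightarrow\Delta$ and $s_k(\ledot,a+\period)\rightarrow s(\ledot,a+\period)$ locally uniformly on $\C$.
\end{theorem}

\begin{proof}
Since the limit functions are continuous, it suffices to show that
\begin{align}\label{eqnGoal}
  \Delta_k(z_k) & \rightarrow\Delta(z), & s_k(z_k,a+\period) & \rightarrow s(z,a+\period),
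\end{align}
whenever $z_k\rightarrow z$ in $\C$.
We use the same point $b$ for all pairs and choose it such that $\mu(\{b\})=0$.
In the expression
\begin{align*}
  m_k(z_k,x) = \int_b^x \E^{2z_ku_k}\bigl(\tfrac12-z_ku_k\bigr)^2 d\xi - z_k^2\int_b^x \E^{2z_ku_k}d\mu_k,
\end{align*}
both integrands converge uniformly by Lemma~\ref{lemConv}~(iii).
By part (i), the functions $m_k(z_k,\redot)$ are therefore uniformly bounded on compact sets, and replacing the integrands by their limits causes an error that tends to zero.
Part (ii) now shows that $m_k(z_k,x)\rightarrow m(z,x)$ whenever $\mu(\{x\})=0$.
This covers $x=b+\period$ and excludes only countably many points, so that dominated convergence gives
\begin{align*}
  \varepsilon_k = \int_a^{a+\period} \|A_k(z_k,x)-A(z,x)\|\,dx \rightarrow 0.
\end{align*}

Let $C$ be a common bound for $\|A_k(z_k,\redot)\|$ and $\|Y(z,\redot)\|$ on $[a,a+\period]$, and set $E_k=Y_k(z_k,\redot)-Y(z,\redot)$.
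Then $E_k(a)=0$ and $E_k'=A_kE_k+(A_k-A)Y$, whence
\begin{align*}
  \|E_k(x)\| \leq C\varepsilon_k + C\int_a^x \|E_k(\xi)\|\,d\xi, \quad x\in[a,a+\period].
\end{align*}
Gronwall's inequality yields $\|E_k(a+\period)\|\leq C\E^{C\period}\varepsilon_k\rightarrow0$.
Thus every term on the right-hand sides of~\eqref{eqnRepD} and~\eqref{eqnReps} converges, which proves~\eqref{eqnGoal}.
\end{proof}

Continuity of the spectra is now a consequence of Rouch\'e's theorem.

\begin{corollary}
Let $(u_k,\mu_k)$ converge to $(u,\mu)$ in $\Dper$ and let $U\subset\C$ be an open disc whose boundary does not meet $\sigma_\pm$.
Then $\sigma_{\pm,k}$ and $\sigma_\pm$ have the same number of eigenvalues in $U$ for all large $k$.
The same holds for the Dirichlet spectra.
\end{corollary}

\begin{remark}
The monodromy matrices themselves need not converge.
If $u_k=u=0$ and $\mu_k$ consists of unit masses at $a-1/k+\period\Z$, then $c_k(z,a+\period)$ tends to $\cosh(\period/2)$, whereas $c(z,a+\period)=\cosh(\period/2)-2z^2\sinh(\period/2)$.
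Formula~\eqref{eqnM} locates this discontinuity in the values $m(z,a)$ and $m(z,a+\period)$.
The trace depends only on their difference and the top-right entry on neither of them.
This is why the base point $a$ can stay fixed in the proof above, and only the auxiliary point $b$ has to avoid the atoms, as the base point does in \cite{ekn}.
\end{remark}

\end{document}
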